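# A short proof of Chang's theorem on Dehn functions of Bestvina–Brady groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a flag complex be a triangulated disc with square boundary and interior dimension $d$. Chang proved that its Bestvina–Brady group has Dehn function $n^{d+2}$. We give a short, self-contained proof. The three lower bounds come from one explicit 2-cocycle, which is closed because $d+1$ finite differences annihilate a polynomial of degree $d$. The three upper bounds come from one rewriting lemma.

## 1. Introduction

Let $\Gamma$ be a finite simplicial graph with vertex set $V$ and flag complex $\Delta$. Its right-angled Artin group is
$$A=\langle V\mid uv=vu \text{ for each edge } uv\rangle .$$
The *height* $h\colon A\to\mathbb Z$ is the homomorphism sending every generator to $1$. The *Bestvina–Brady group* is $H=\ker h$.

When $\Delta$ is a disc, a simplex is *interior* if it is disjoint from $\partial\Delta$. The *interior dimension* of $\Delta$ is the largest dimension of an interior simplex, or $0$ if there is none.

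**Theorem** (Chang [5, Theorem 1.1]). *Suppose that $\Delta$ is a 2-dimensional triangulated disc whose boundary is a 4-cycle, and let $d\in\{0,1,2\}$ be its interior dimension. Then $\delta_H(n)\simeq n^{d+2}$.*

### Previous work

Examples with quadratic, cubic and quartic Dehn function appear in Brady's notes [2, Part I]. Dison [9] proved the quartic upper bound for all finitely presented Bestvina–Brady groups. Abrams, Brady, Dani, Duchin and Young [1] obtained the quartic lower bound for $d=2$ by pushing a filling into a level set of $h$ and controlling cancellation there.

Chang quotes these two results, adapts the pushing argument to $d=1$, and proves the cubic upper bound by a long analysis of corridors in van Kampen diagrams. For $d=1$ the group is also the double of a free-by-cyclic group, so one can instead use the estimates for doubles in Brady–Soroko [3, §3], which rest on work of Bridson and Bridson–Pittet.

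The strongest known result is due to Chang, García-Mejía and Migliorini [6], who determine the Dehn function of every finitely presented Bestvina–Brady group. They use coloured words for upper bounds, and count crossings of annuli in van Kampen diagrams for lower bounds. We do not reprove their more general classification.

### What is new

The contribution is the proof.

* **Lower bounds.** One formula, (4) below, treats $d=0,1,2$ together. It replaces the pushing map, the topology of the level set, the cancellation argument and the counting of annuli. The test loops are those of [1]. Bounding area by integrating a cocycle is a classical idea (compare [10]). To my knowledge, this cocycle is new.
* **Upper bounds.** We use a shortened form of Dison's rewriting method [9], which builds on Dicks–Leary [8]. The quartic bound is proved in full in a few lines. The cubic bound then needs just one more identity, (3), and no corridors or combings.

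### Background used

Apart from basic facts about Dehn functions [4] and elementary topology, we use two standard facts about $A$. We quote no result about Bestvina–Brady groups.

**(F1)** [11] A nonempty word representing $1$ in $A$ contains a subword $v^{\varepsilon}yv^{-\varepsilon}$, with $v\in V$ and $\varepsilon=\pm1$, such that every letter of the possibly empty word $y$ is a neighbour of $v$ or the inverse of one.

**(F2)** [7] The universal cover $X$ of the Salvetti complex of $A$ is contractible. This is the cube complex with vertex set $A$ that has, for each $g\in A$ and each clique $K\subseteq V$, a cube with vertices $g\prod_{v\in J}v$, where $J\subseteq K$. The edge joining $g$ and $gv$ has *label* $v$.

### Notation

Choose a base vertex $z\in V$. In the free group on $V$, put
$$x_{uv}=uv^{-1},\qquad x_v=x_{vz}.$$
The elements $x_v$ with $v\ne z$ freely generate a subgroup $F$. It contains every $x_{uv}=x_ux_v^{-1}$, and we have $x_z=1$ and $x_{uv}x_{vw}=x_{uw}$.

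The *relators* are the commutators $[x_{uv},x_{vw}]$, for all ordered triples $u,v,w$ spanning a triangle. They lie in the kernel of the natural map $F\to H$. Section 3 shows, along the way, that they give a finite presentation of $H$ for every choice of $z$.

For $U\in F$, let $\operatorname{Area}(U)$ be the least number of $F$-conjugates of relators and their inverses with product $U$, or $\infty$ if there is no such expression. The Dehn function $\delta_H(n)$ is the largest area of a word of length at most $n$ in the $x_v^{\pm1}$ that is trivial in $H$. Up to the usual equivalence $\simeq$, it does not depend on the finite presentation.

We write "$U\sim U'$ at cost $c$" if $\operatorname{Area}(U^{-1}U')\le c$. Such a replacement can be made inside a longer word at the same cost, and the costs of successive replacements add. Implied constants depend only on $\Gamma$.

The boundary vertices of $\Delta$ are $a,b,a',b'$, in cyclic order.

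## 2. Discs with no interior triangle

**Lemma 1.** *If $d\le1$ then, after rotating the boundary labels, $\Gamma$ is the join of the nonadjacent pair $\{a,a'\}$ with a path $P$ from $b$ to $b'$. If $d=0$, some vertex of $\Gamma$ is adjacent to all the others.*

*Proof.* Suppose first that a diagonal, say $bb'$, is an edge. The triangles $abb'$ and $a'bb'$ form a disc with the same boundary as $\Delta$, so they are all of $\Delta$. Take $P=bb'$.

Now suppose that neither diagonal is an edge. Then $\Delta$ has an interior vertex. Since $\Delta$ is flag and 2-dimensional, the link of a vertex is the subgraph induced on its neighbours, and the link of an interior vertex is a cycle of length at least 4.

Every interior vertex $v$ is adjacent to two opposite boundary vertices. This is clear if all its neighbours lie on the boundary. Otherwise, let $u$ be an interior neighbour. The two neighbours of $u$ in the link of $v$ are nonadjacent, and they lie on the boundary because there is no interior triangle. So they are opposite.

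Fix an interior vertex $v$, adjacent to $a$ and $a'$, say. The path $ava'$ separates $b$ from $b'$ in the disc, so no other interior vertex is adjacent to both $b$ and $b'$. Thus all interior vertices are adjacent to $a$ and $a'$. The subgraph induced on $V\setminus\{a,a'\}$ is therefore the link of $a$, which is a path $P$ from $b$ to $b'$.

If $d=0$, then $P$ has at most two edges, so one of its vertices is adjacent to every other vertex of $\Gamma$. ∎

## 3. Upper bounds

**Lemma 2.** *Let $p\ge0$. Suppose we have elements $W_k(v)\in F$, for $k\in\mathbb Z$ and $v\in V$, such that $W_0(v)=x_v$ and, for every edge $uv$,*
$$W_k(u)\,W_{k+1}(v)\sim W_k(v)\,W_{k+1}(u)\quad\text{at cost } O\big((1+|k|)^p\big).\tag{1}$$
*Then every $U\in F$ of length at most $n$ that is trivial in $H$ has area $O(n^{p+2})$.*

*Proof.* Read a word $w$ in $V^{\pm1}$ as a path in $X$ starting at $1$. Replace each letter $v$ going from height $k$ to $k+1$ by $W_k(v)$, and each letter $v^{-1}$ going from height $k+1$ to $k$ by $W_k(v)^{-1}$. Call the result $W(w)\in F$.

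Free cancellation in $w$ does not change $W(w)$. Swapping two consecutive letters whose vertices are adjacent in $\Gamma$ moves the path across a square of $X$. This changes $W(w)$ by one application of (1), where $k$ is the lowest height on that square.

Now spell $U$ as a word $w$ of length at most $2n$, using $x_v=vz^{-1}$. Then $W(w)=U$, since $W_0(v)W_0(z)^{-1}=x_v$. By (F1), $w$ can be reduced to the empty word by free cancellations and at most $2n^2$ swaps. The length never increases, so all heights stay in $[-2n,2n]$. Each swap therefore costs $O(n^p)$. ∎

We now verify (1) with $p=d$.

### Every disc: $p=2$

For each $v$, fix an edge path $z=v_0,v_1,\dots,v_m=v$ in $\Gamma$, and put
$$T_k(v)=x_{v_0v_1}^k\,x_{v_1v_2}^k\cdots x_{v_{m-1}v_m}^k,\qquad W_k(v)=T_k(v)\,T_{k+1}(v)^{-1}.$$
Since $T_0(v)=1$ and $T_1(v)=x_{zv}$, we have $W_0(v)=x_v$.

Because $\Delta$ is simply connected, any two edge paths with the same endpoints are related by finitely many moves of two kinds.

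* Insert or delete a backtrack. This does not change the product of $k$th powers.
* Exchange two sides of a triangle with the third. This costs at most $k^2$, by the commutations in $x_{uv}^kx_{vw}^k\sim(x_{uv}x_{vw})^k=x_{uw}^k$.

The number of moves does not depend on $k$. Hence, for each edge $uv$,
$$T_k(v)\sim T_k(u)\,x_{uv}^k\quad\text{at cost }O(k^2).\tag{2}$$
Applying (2) at $k$ and $k+1$ gives $W_k(v)\sim T_k(u)\,x_{vu}\,T_{k+1}(u)^{-1}$. Therefore
$$W_k(u)W_{k+1}(v)\ \sim\ T_k(u)\,x_{vu}\,T_{k+2}(u)^{-1}\ \sim\ W_k(v)W_{k+1}(u)$$
at cost $O((1+|k|)^2)$. This is (1) with $p=2$.

This also justifies our presentation. In $A$ we have $T_k(v)=z^kv^{-k}$, so $W_k(v)=z^kvz^{-k-1}$. Thus $W(w)$ and $w$ represent the same element whenever $h(w)=0$, and $F\to H$ is onto. By Lemma 2, the relators normally generate its kernel.

### The case $d=1$: $p=1$

Write $\Gamma=\{a,a'\}*P$ as in Lemma 1, and take $z=b$. For $v\in P$, define $T_k(v)$ and $W_k(v)$ as above, using the segment of $P$ from $z$ to $v$. For $s\in\{a,a'\}$, put $W_k(s)=x_s$ for all $k$.

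For an edge $uv$ of $P$, (2) is an equality in $F$, so (1) holds at no cost.

The remaining edges are $sv$ with $s\in\{a,a'\}$ and $v\in P$. For each edge $uw$ of $P$, the triangle $suw$ gives
$$x_{su}\,x_{uw}^{k+1}\sim x_{uw}^k\,x_{su}x_{uw}=x_{uw}^k\,x_{sw}\quad\text{at cost }|k|.$$
Applying this along $P$ from $z$ to $v$, we obtain
$$x_s\,T_{k+1}(v)\sim T_k(v)\,x_{sv}\quad\text{at cost }O(|k|).\tag{3}$$
Using (3) at $k$ and then at $k+1$ gives
$$x_s\,T_{k+1}(v)T_{k+2}(v)^{-1}\ \sim\ T_k(v)\,x_{sv}\,T_{k+2}(v)^{-1}\ \sim\ T_k(v)T_{k+1}(v)^{-1}\,x_s .$$
This is (1) for the edge $sv$, with $p=1$.

### The case $d=0$: $p=0$

By Lemma 1, we may take $z$ adjacent to all other vertices. Put $W_k(v)=x_v$. If an edge $uv$ contains $z$, then (1) is an equality. Otherwise $uzv$ is a triangle, and the relator $[x_{uz},x_{zv}]=[x_u,x_v^{-1}]$ gives (1) at cost 1.

In every case, Lemma 2 yields $\delta_H(n)\preceq n^{d+2}$.

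## 4. Lower bounds

If $\Delta$ has no interior vertex, then $d=0$ and, by Lemma 1, $\Delta$ consists of two triangles sharing the edge $bb'$. With $z=b$, the presentation says exactly that $x_{b'}$ commutes with $x_a$ and $x_{a'}$. So $H$ is the product of $\mathbb Z$ and a free group of rank 2. It retracts onto $\mathbb Z^2$, and hence $\delta_H(n)\succeq n^2$.

Otherwise, fix a triangle $\tau$ containing an interior $d$-simplex. Then **at least $d+1$ vertices of $\tau$ are interior**.

We construct a 2-cocycle on $X$ that is bounded near height $0$, but has size at least $n^{d+2}$ on a disc whose boundary has length $O(n)$ and lies at heights $0$ and $1$.

### Step 1. The cocycle

There is a function $\theta$ on the oriented edges of $\Gamma$, with $\theta(v,u)=-\theta(u,v)$, such that

* $\theta(a,b)=\theta(b,a')=\theta(a',b')=\theta(b',a)=1$;
* $\theta(u,v)+\theta(v,w)+\theta(w,u)=0$ for every triangle $uvw$ other than $\tau$.

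Indeed, draw four arcs that start inside $\tau$ and leave the disc, one through each boundary edge. Choose them to avoid vertices and cross edges transversally. Let $\theta(u,v)$ be their total signed number of crossings with $uv$. The second property holds because an arc leaves each triangle other than $\tau$ as often as it enters.

Let $\chi\colon A\to\{\pm1\}$ be the homomorphism sending the four boundary vertices to $-1$ and the interior vertices to $1$. With the convention $0^0=1$, put
$$f(g)=\chi(g)\,h(g)^d .$$

Let $Q$ be an oriented square of $X$ with consecutive corners $g_0,g_1,g_2,g_3$. Let $u$ label the edge joining $g_0$ and $g_1$, and let $v$ label the edge joining $g_1$ and $g_2$. Define
$$\boxed{\ \Omega(Q)=\theta(u,v)\,\big(f(g_0)-f(g_1)+f(g_2)-f(g_3)\big).\ }\tag{4}$$
Starting at the next corner changes the sign of both factors. Reversing the orientation while keeping $g_0$ changes the sign of the first factor only. So $\Omega$ is a well-defined cellular 2-cochain.

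**Lemma 3.** *The cochain $\Omega$ vanishes on the boundary of every 3-cube.*

*Proof.* For a function $\varphi$ on $A$, put $D_v\varphi(g)=\varphi(gv)-\varphi(g)$. The operators of adjacent vertices commute. On the square $Q(g;u,v)$ with corners $g,gu,guv,gv$, the value of $\Omega$ is $\theta(u,v)\,D_uD_vf(g)$.

Consider the 3-cube based at $g$ and spanned by a triangle $uvw$. Its boundary is the sum of $Q(gu;v,w)-Q(g;v,w)$ over the three cyclic permutations of $(u,v,w)$. The value of $\Omega$ on this boundary is
$$\big(\theta(u,v)+\theta(v,w)+\theta(w,u)\big)\cdot D_uD_vD_wf(g).$$
If $uvw\neq\tau$, the first factor is zero.

For $uvw=\tau$, note that for any polynomial $q$ and any $t\in V$,
$$D_t\big(\chi\cdot q(h)\big)=\chi\cdot\big(\chi(t)\,q(h+1)-q(h)\big).$$
Thus $D_t$ never raises the degree of $q$. If $t$ is interior, then $\chi(t)=1$, so $D_t$ lowers the degree and sends constant $q$ to zero. For $f$ the degree is $d$, and at least $d+1$ of $u,v,w$ are interior. So the second factor is zero. ∎

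### Step 2. The cocycle bounds area

Let $g\in A$, and let $w$ be a word in $V^{\pm1}$ that is trivial in $A$. Put $I_g(w)=\Omega(c)$, where $c$ is any cellular 2-chain bounded by the loop that reads $w$ from $g$. Such a chain exists by (F2). By (F2) and Lemma 3, the value does not depend on its choice.

The number $I_g(w)$ is unchanged by free reduction of $w$. For words $w,w'$ trivial in $A$ and any word $y$, we have
$$I_g(ww')=I_g(w)+I_g(w'),\qquad I_g(ywy^{-1})=I_{gy}(w).$$

For each of the finitely many relators $r$, fix a 2-chain $c_r$ bounded by the loop that reads $r$ from $1$. Translation by $g\in H$ preserves heights, and $|f|=|h|^d$. So there is a constant $C>0$ with
$$|I_g(r)|=|\Omega(gc_r)|\le C\qquad\text{for all relators $r$ and all } g\in H.$$
If $U=\prod_{i=1}^N y_ir_i^{\pm1}y_i^{-1}$ with $y_i\in F$, and $g\in H$, then every $gy_i$ lies in $H$. Hence $|I_g(U)|\le CN$. This proves that
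$$|I_g(U)|\le C\operatorname{Area}(U)\qquad\text{for all $g\in H$ and all $U\in F$ trivial in $H$.}\tag{5}$$

### Step 3. A short loop with a large integral

For $i\ge0$, define the alternating words of length $i$
$$\alpha_i=a^{-1}a'^{-1}a^{-1}\cdots,\qquad \alpha_{-i}=a'^{-1}a^{-1}a'^{-1}\cdots .$$
For every $i\in\mathbb Z$, the edge joining $\alpha_i$ and $\alpha_{i+1}$ has label $a$ if $i$ is even, and $a'$ if $i$ is odd. Define $\beta_j$ in the same way from $b,b'$.

Fix $n\ge1$. Since $a,a'$ commute with $b,b'$, the formula
$$(i,j)\longmapsto g_{ij}=a^{4n}\alpha_i\beta_j$$
maps the square grid of the plane into $X$, sending squares to squares. We have
$$h(g_{ij})=4n-|i|-|j|,\qquad \chi(g_{ij})=(-1)^{i+j}.$$

Orient the square $[i,i+1]\times[j,j+1]$ anticlockwise, starting at $(i,j)$. Its horizontal label $u$ and vertical label $v$ satisfy $\theta(u,v)=(-1)^{i+j}$, because
$$\theta(a,b)=\theta(a',b')=1,\qquad\theta(a',b)=\theta(a,b')=-1.$$
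So all the signs in (4) cancel, and the image $Q$ of this square satisfies
$$\Omega(Q)=\sum_{g\text{ a corner of }Q}h(g)^d.\tag{6}$$

Let $R$ be the union of the unit squares contained in $\{|i|+|j|\le4n\}$. It is a disc bounded by four staircases, of total length at most $32n$. All heights on $R$ are nonnegative. A vertex of height at least 2 is surrounded by four squares of $R$, so the heights along $\partial R$ alternate between $0$ and $1$.

Read from a vertex $g$ of height $0$, the boundary therefore spells a word
$$U=u_1v_1^{-1}\cdots u_mv_m^{-1}=x_{u_1}x_{v_1}^{-1}\cdots x_{u_m}x_{v_m}^{-1}\in F,\qquad 2m\le32n,$$
which is trivial in $H$.

By (6), every square of $R$ contributes a nonnegative amount to $I_g(U)$. Each of the $4n^2$ squares in $[-n,n]^2$ has all its corners at height at least $2n$. Hence $I_g(U)\ge n^{d+2}$, and (5) gives
$$\delta_H(32n)\ \ge\ \operatorname{Area}(U)\ \ge\ n^{d+2}/C .$$

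Together with Section 3, this proves the Theorem. ∎
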